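\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}

\begin{document}

\begin{center}
{\large\textbf{Analysis of the accuracy and optimal cost of equation-free\\ integration with hidden slow variables}}\\[1ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Zagaris, Gear, Kaper, and Kevrekidis analyzed algorithms that steer a deterministic legacy code to its slow manifold by resetting a few observables. Such algorithms serve a larger aim, which is to predict the slow dynamics with fewer calls to the code than direct simulation needs. In this article, we determine how many calls are needed when the code is stochastic and its slow variables are hidden. With $K\le N$ calls, the smallest worst-case error in predicting the slow state $N$ steps ahead is, up to constant factors,
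\[
\min\big\{1,\;N\big(\nu K^{-1/2}+\sigma K^{-3/2}\big)\big\}.
\]
Here, $\nu$ bounds the change of the slow variables in one step, and $\sigma$ measures how far the observables are from being slow. In particular, for generic observables and $\nu=1/N$, accuracy $\delta$ costs on the order of $(N/\delta)^{2/3}$ calls. The best possible speed-up at fixed accuracy is thus the cube root of the separation of time scales. The upper bound is attained by a new algorithm, in which feedback holds together two copies of the code that run at different speeds. The lower bound holds for every adaptive, randomized algorithm with full access to the microscopic state. We also give a projection algorithm of optimal cost for generic observables, and we show that schemes which lift afresh for every run cannot attain the optimal error.
\end{abstract}

\section{Introduction}

Many systems in chemistry, physics, and biology are known only through a microscopic simulator, while the questions asked about them concern a few slowly evolving quantities. The equation-free approach \cite{K03} proposes to answer these questions by short runs of the simulator, which is treated as a black box. Two operations are basic. \emph{Projection}, or lifting, produces a microscopic state with prescribed macroscopic observables. \emph{Integration} advances the macroscopic state over a long time. The value of the approach depends on how many calls to the simulator these operations require.

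\subsection{Constrained runs and equation-free integration}

For deterministic codes with an attracting slow manifold, both operations are well understood. The constrained runs schemes of \cite{GKKZ} project by alternating short runs with a reset of the observables. Their accuracy and stability were determined in \cite{ZGKK} for explicit fast--slow systems and studied in \cite{ZVGKK} for general observables. Projective integration \cite{GK} was shown to converge in \cite{MG}. Sieber, Marschler, and Starke \cite{SMS} proved convergence of an implicit lift--evolve--restrict scheme at finite separation of time scales.

As is stressed in \cite{SMS}, however, the simulators used in applications are commonly stochastic. Their fast variables relax only in distribution, so an observable that depends on them never stops fluctuating. The error bounds of \cite{ELV,GKK} cover such systems when the slow variables are known. The methods of \cite{VE,TOM} do without this knowledge, but they change the stiff parameter inside the code. For a true black box, the slow drift has to be extracted from noisy output, and extrapolation amplifies the noise. Variance reduction has been proposed as a remedy \cite{PK}. E and Vanden-Eijnden \cite{EV} argued that, for diffusive slow variables, the amplification cancels the whole gain. To our knowledge, it has remained unknown how much can be gained when the code is stochastic, its interior is inaccessible, and its slow variables are hidden.

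\subsection{Stochastic legacy codes with hidden slow variables}

A microstate is a pair $z=(u,v)\in\R^n\times V$. The components of $u$ are the observables, and $v$ collects all other variables; $V$ is an arbitrary measurable space. The user may store microstates, alter them, and call the code at any of them. As in \cite{ZGKK}, we assume that a change of coordinates, unknown to the user, puts the system into fast--slow form.

Let $N$ be the number of steps in one unit of slow time, and put $\eps=1/N$. Fix $\Lambda\ge2$, $0\le\sigma\le1$, and $\eps\le\nu\le1$. Given Markov kernels $P_x$ on $V$, we say that a function $\varphi(x,v)$ \emph{averages to $\bar\varphi(x)$ with constant $c$} if $|\varphi|\le c$ and
\begin{equation}\label{poisson}
\varphi(x,v)-\bar\varphi(x)=\chi(x,v)-\int\chi(x,v')\,P_x(v,dv')
\end{equation}
for some $\chi$ that is bounded by $c$ and $c$-Lipschitz in $x$. The class $\cC(N,\sigma,\nu)$ consists of the codes with the following properties, all maps being measurable.
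\begin{itemize}
\item[(A1)] For each $v$, the relation $u=x+\xi(x,v)$ is a $C^1$ diffeomorphism between $x\in\R^n$ and $u\in\R^n$. The matrix $B=(I+D_x\xi)^{-1}$ is $\Lambda\sigma$-Lipschitz in $x$.
\item[(A2)] A call at the microstate with coordinates $(x,v)$ returns, using fresh randomness, a microstate with coordinates $(x',v')$, where
\[
v'\sim P_x(v,\cdot),\qquad |x'-x|\le\Lambda\nu,\qquad \E(x'-x)=\eps f(x,v).
\]
\item[(A3)] The functions $f$, $\xi$, and $B-I$ average to $\bar f$, $0$, and $\bar B-I$, with constants $\Lambda$, $\Lambda\sigma$, and $\Lambda\sigma$, respectively.
\item[(A4)] $|\bar f|,|D\bar f|,|\bar B^{-1}|\le\Lambda$ and $|D\bar B|\le\Lambda\sigma$. The derivatives $D\bar f$ and $D\bar B$ are $\Lambda$-Lipschitz.
\end{itemize}
None of $x,\xi,f,B,P_x$ is available to the user.

The Poisson equation \eqref{poisson} is the standard form of the ergodicity assumption in averaging theory \cite{BMP}. Suppose, for example, that the chains $P_x$ are ergodic uniformly in $x$ and $v$, with invariant measures $\pi_x$, and that $P_x$ is Lipschitz in $x$ in total variation. Then \eqref{poisson} holds for every bounded $\varphi$ that is Lipschitz in $x$, with $\bar\varphi=\int\varphi\,d\pi_x$ and $\chi=\sum_{j\ge0}(P_x^j\varphi-\bar\varphi)$. The measures $\pi_x$ take the place of the slow manifold. The condition $\bar\xi=0$ says that the mean observables parametrize these measures, and that we use them as the slow coordinates. The matrix $\bar B$ is the mean response of $x$ to a change in $u$, and it is required only to be invertible. The case $\sigma=0$ is that of known slow variables. The case $\sigma=1$, which we call that of \emph{generic observables}, involves no smallness assumption on $\xi$.

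Let $x_0$ be the slow coordinate of a given microstate $z_0$, and let
\begin{equation}\label{avg}
\frac{d\bar x}{dt}=\bar f(\bar x),\qquad \bar x(0)=x_0 .
\end{equation}
The \emph{integration problem} is to approximate $\bar x(1)$. The \emph{projection problem} is to produce a microstate whose slow coordinate is close to a given $u^*\in\R^n$. Simply setting $u=u^*$ leaves an error of order $\sigma$.

We write $\cE(K)$ for the infimum of all $\delta$ for which some algorithm, making at most $K$ calls, approximates $\bar x(1)$ to within $\delta$ with probability at least $3/4$, for every code in $\cC(N,\sigma,\nu)$ and every $z_0$. The algorithm may be adaptive and randomized, and it knows $V$ and the parameters of the class.

\subsection{Statement of the main results}

Our principal result is that, for $1\le K\le N$,
\begin{equation}\label{law}
\cE(K)\asymp\min\{1,\Delta(K)\},\qquad \Delta(K)=N\big(\nu K^{-1/2}+\sigma K^{-3/2}\big),
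\end{equation}
with constants that depend only on $n$ and $\Lambda$. See Theorem~\ref{t-opt} below. Direct simulation itself differs from $\bar x(1)$ by $\cO(\nu\sqrt N)$. For $C\nu\sqrt N\le\delta\le c$, the number of calls that is necessary and sufficient for accuracy $\delta$ is therefore of order
\[
(N\nu/\delta)^2+(N\sigma/\delta)^{2/3}.
\]
The first term is the Monte Carlo cost behind the objection in \cite{EV}. The second is the price of not knowing the slow variables. When $\nu=\eps$, known slow variables give the cost $\delta^{-2}$, independently of $N$, whereas generic observables give $(N/\delta)^{2/3}$.

First, we construct an algorithm, the method of \emph{twin runs}, which attains the error $\Delta(K)$; see Theorem~\ref{t-twin}. It needs no lifting operator and no derivatives, and its stability places no condition on the spectrum of $\bar B$ beyond invertibility. Second, we solve the projection problem to accuracy $\delta$ with $\cO(\delta^{-2})$ calls, starting from an arbitrary $v$; see Theorem~\ref{t-proj}. Third, we prove lower bounds for both problems. They match these upper bounds for all $\sigma$ in the case of integration, and for generic observables in the case of projection. Finally, we show that schemes which lift afresh for every run, as in the usual lift--evolve--restrict cycle, lose a power of the error; see Theorem~\ref{t-restart}.

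Several ingredients are borrowed. Altering $u$ during a run while retaining $v$ is the idea of constrained runs \cite{GKKZ}. Two nearby runs are compared in the Poincar\'e map method of \cite{AEKLT}, which requires access to the unperturbed fast system. Feedback around a microscopic simulator is used in \cite{SKM} to locate steady states, and our feedback law is a textbook deadbeat controller with integral action. The lower bounds use Le Cam's two-point method \cite{T}. The powers $K^{-1/2}$ and $K^{-3/2}$ are the classical errors in estimating the slope of a line corrupted by a random walk and by white noise. Formula \eqref{law} says that the full nonlinear problem is exactly as hard as this linear one.

Throughout, $|\cdot|$ is the Euclidean or operator norm, and $\|\cdot\|_2$ is the root mean square. Constants depend only on $n$ and $\Lambda$ unless stated otherwise.

\section{Twin runs and their proximity to $\bar x(1)$}\label{s-twin}

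Our algorithms are built from three operations. These involve an integer $s\ge1$, the length of a short run.
\begin{itemize}
\item The \emph{pushed run} $\cP(z;q,m)$ starts at $z$ and repeats the following step $m$ times: call the code, and add $q/m$ to the $u$-component of the result. It returns the last microstate. A run with $q=0$ is \emph{free}.
\item The \emph{restriction} $\cR(z;m)$ makes $\lceil m/s\rceil$ independent free runs of $s$ calls from $z$. It returns the mean of $u_0,\dots,u_{s-1}$ over all of these runs.
\item The \emph{calibration} $\cB(z;\tau,m)$ is the matrix with columns
\[
\tau^{-1}\big[\cR(\cP(z;\tau\mathbf e_j,s);m)-\cR(z;m)\big],\qquad j=1,\dots,n .
\]
\end{itemize}
Restriction and calibration work on copies of $z$.

Let $\rho=K/N$. For $\ell=1,2$, twin $\ell$ simulates the fraction $\ell\rho$ of the $N$ steps and replaces the remaining ones by pushes with velocity $w$. After averaging, it obeys
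\begin{equation}\label{idea}
\dot x^{(\ell)}=(1-\ell\rho)\bar B(x^{(\ell)})w+\ell\rho\bar f(x^{(\ell)}).
\end{equation}
The twins stay together precisely when $\bar Bw=\bar f$, and then both solve \eqref{avg}. A feedback that holds them together thus finds the slow drift without accurate knowledge of $\bar B$. Moreover, the twins are never reset. Their separation records the accumulated error, which one accurate measurement removes at the end.

To define the algorithm, choose integers $M$ and $k$, and put $K=Mk$, $h=1/M$, and $s=\lceil\sqrt K\rceil$. Set $z_0^{(1)}=z_0^{(2)}=z_0$ and $w_{-1}=\hat d_{-1}=0$. For $i=0,\dots,M-1$, carry out the following steps.
\begin{enumerate}
\item Measure $\hat d_i=\rho^{-1}\big[\cR(z_i^{(2)};k)-\cR(z_i^{(1)};k)\big]$.
\item If $i$ is a multiple of $\lceil\sqrt M\rceil$, put $\hat B_i=\cB(z_i^{(1)};h,k)$. Otherwise, put $\hat B_i=\hat B_{i-1}$. Stop, with failure, if $\hat B_i$ is singular.
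\item Update the velocity by
\begin{equation}\label{ctrl}
w_i=w_{i-1}+h^{-1}\hat B_i^{-1}\big(2\hat d_i-\hat d_{i-1}\big).
\end{equation}
\item Advance the twins by $z_{i+1}^{(\ell)}=\cP\big(z_i^{(\ell)};(1-\ell\rho)hw_i,\ell k\big)$.
\end{enumerate}
Finally, measure $\hat x^{(\ell)}=\cR(z_M^{(\ell)};K)$ and return
\begin{equation}\label{out}
\hat x=\hat x^{(1)}+\frac{1-\rho}{\rho}\big(\hat x^{(2)}-\hat x^{(1)}\big).
\end{equation}

\begin{theorem}\label{t-twin}
For each $\gamma\in(0,1)$, there are constants $M_\gamma$ and $C_\gamma$, depending only on $\gamma,n,\Lambda$, with the following property. Suppose that $M\ge M_\gamma$, $K\le N/2$, and $\Delta(K)\le h^2$. Then, for every code in $\cC(N,\sigma,\nu)$ and every $z_0$, the algorithm makes at most $(3n+13)K$ calls, and
\[
|\hat x-\bar x(1)|\le C_\gamma h^2
\]
with probability at least $1-\gamma$.
\end{theorem}

We prove the theorem in four stages. Section~\ref{ss-run} states estimates for single runs, and Section~\ref{ss-noise} uses them to bound all random terms. The stability of the feedback loop and the accuracy of \eqref{out} then follow deterministically in Sections~\ref{ss-stab} and~\ref{ss-acc}.

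\subsection{Estimates for a single run}\label{ss-run}

The following two lemmata are proved in Appendix~\ref{a-run}. They hold uniformly in the initial microstate, and hence also conditionally on all earlier calls.

\begin{lemma}\label{l-run}
Put $p=q/m$. Let $x(\tau)$, $0\le\tau\le m$, be the piecewise linear interpolation of the slow coordinates along $\cP(z;q,m)$. Then
\[
x(\tau)=x(0)+\int_0^\tau\big[\bar B(x)p+\eps\bar f(x)\big]\,d\tau'+\cM(\tau)+r(\tau).
\]
Here, $\cM$ interpolates a martingale that starts at zero and has increments bounded by $C(\nu+\sigma|p|)$, and
\[
|r(\tau)|\le C(\eps+\sigma|p|)(1+m\nu+|q|).
\]
\end{lemma}

With $q=0$ and $m=N$, this lemma and Gronwall's inequality give the bound $\cO(\nu\sqrt N)$ for direct simulation quoted in the Introduction.

\begin{lemma}\label{l-ops}
Suppose that $\nu s\le2$, and let $x$ be the slow coordinate of $z$.
\begin{itemize}
\item[(i)] For $|q|\le1$, the slow coordinate $x'$ of $\cP(z;q,s)$ satisfies
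\[
\|x'-x-\bar B(x)q\|_2\le C\big(|q|^2+|q|s^{-1/2}+\nu s\big).
\]
\item[(ii)] $\cR(z;m)=x+\mu+r$, where $\E\mu=0$, $\|\mu\|_2\le C\sigma m^{-1/2}$, and $|r|\le C(\sigma/s+\nu s)$.
\item[(iii)] For $0<\tau\le1$,
\[
\|\cB(z;\tau,m)-\bar B(x)\|_2\le C\big(\tau+s^{-1/2}\big)+C\tau^{-1}\big(\sigma m^{-1/2}+\sigma/s+\nu s\big).
\]
\end{itemize}
\end{lemma}

\subsection{The random terms}\label{ss-noise}

Since $N\nu\ge1$, the hypothesis $\Delta(K)\le h^2$ gives
\begin{equation}\label{hyp}
\nu K^{1/2}+\sigma K^{-1/2}\le\rho h^2,\qquad K^{-1/2}\le h^2 .
\end{equation}
In particular, $s\le k$ and $\sigma/s+\nu s\le2\rho h^2$. Steps 1, 2, and 4 use at most $4K$, $(3n+2)K$, and $3K$ calls in total, and the final measurement uses at most $4K$. This proves the bound on the cost.

For the analysis, we add a safeguard to the algorithm. If $\hat B_i$ is singular, or if \eqref{ctrl} gives $|w_i|>R$, we set $w_i=0$ and continue. The number $R$ will be fixed below. We will show that, on an event of probability at least $1-\gamma$, the safeguard is never used, so that the two algorithms coincide.

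Let $t_i=ih$, and let $w(t)=w_i$ on $[t_i,t_{i+1})$. Let $x^{(\ell)}(t)$ be the interpolated slow coordinate of twin $\ell$, with the $j$th step of its pushed runs ending at $t=j/(\ell K)$. Define $e^{(\ell)}$ by
\begin{equation}\label{twins}
x^{(\ell)}(t)=x_0+\int_0^t\big[(1-\ell\rho)\bar B(x^{(\ell)})w+\ell\rho\bar f(x^{(\ell)})\big]\,dt'+\rho\,e^{(\ell)}(t).
\end{equation}
By Lemma~\ref{l-run}, $\rho e^{(\ell)}$ consists of a martingale and at most $M$ remainders. The martingale has at most $2K$ increments, each bounded by $C_R(\nu+\sigma/K)$. By Doob's inequality and \eqref{hyp}, its supremum has root mean square at most $C_R\rho h^2$. The remainders add up to at most
\[
C_RM(\eps+\sigma/K)(1+k\nu)\le C_R\,\rho h^2\big(MK^{-1/2}+\nu K^{1/2}\big)\le C_R\,\rho h^3 .
\]
Hence,
\begin{equation}\label{ebound}
\big\|\sup_t|e^{(\ell)}(t)|\big\|_2\le C_Rh^2 .
\end{equation}

We use the notation
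\[
b=x^{(1)},\qquad d=\rho^{-1}\big(x^{(2)}-x^{(1)}\big),\qquad b_i=b(t_i),\qquad d_i=d(t_i),\qquad \eta_i=\hat d_i-d_i .
\]
By Lemma~\ref{l-ops}(ii) and \eqref{hyp}, $\eta_i$ is the sum of a martingale difference with mean square at most $C\sigma^2/(\rho^2k)\le Ch^3$ and a term bounded by $Ch^2$. Similarly, $\|\hat x^{(\ell)}-x^{(\ell)}(1)\|_2\le C\rho h^2$. There are at most $2h^{-1/2}$ calibrations. At each of them, the error $\beta_i=|\hat B_i-\bar B(b_i)|$ satisfies $\E\beta_i^2\le Ch$, by Lemma~\ref{l-ops}(iii).

The constants in the last paragraph do not depend on $R$. By the inequalities of Markov and Doob, there is therefore a number $A=A(\gamma,n,\Lambda)$, independent of $R$, such that
\begin{equation}\label{good}
\begin{gathered}
\sum_{i<M}|\eta_i|^2\le A^2h^2,\qquad \max_{m\le M}\Big|\sum_{i<m}\eta_i\Big|\le Ah,\\
\sum_{\text{calibrations}}\beta_i^2\le A^2h^{1/2},\qquad \max_\ell|\hat x^{(\ell)}-x^{(\ell)}(1)|\le A\rho h^2
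\end{gathered}
\end{equation}
with probability at least $1-\gamma/2$. We now fix
\[
S=2(\Lambda+6A+1),\qquad R=\Lambda(\Lambda+2S+1)+6\Lambda(S+A).
\]
By \eqref{ebound}, we also have $\sup_t|e^{(\ell)}(t)|=\cO(h^2)$ for both twins, with probability at least $1-\gamma/2$. For the rest of the proof, we work on the intersection of these two events. Constants may now depend on $\gamma$ and $R$, and $h$ is taken to be sufficiently small.

\subsection{Stability of the feedback loop}\label{ss-stab}

Since $|w|\le R$, Eq.~\eqref{twins} gives $|b(t)-b_i|=\cO(h)$ on $[t_i,t_{i+1}]$. Between calibrations, $b$ therefore moves by $\cO(h^{1/2})$, and so $\hat B_i-\bar B(b_i)=\cO(h^{1/4})$ for every $i$. It follows that $\hat B_i$ is invertible, with
\begin{equation}\label{precond}
|\hat B_i^{-1}|\le2\Lambda,\qquad E_i:=\bar B(b_i)\hat B_i^{-1}-I=\cO(h^{1/4}).
\end{equation}

Subtracting the two equations \eqref{twins}, we find
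\begin{equation}\label{deq}
d(t)=\int_0^t\big[\bar f(b)-\bar B(b)w+Q\big]\,dt'+\cO(h^2),
\end{equation}
where
\begin{equation}\label{Q}
Q=\frac{1-2\rho}{\rho}\big[\bar B(b+\rho d)-\bar B(b)\big]w+2\big[\bar f(b+\rho d)-\bar f(b)\big]=\cO(|d|).
\end{equation}
Introduce the scaled separation and the defect,
\[
X_i=d_i/h,\qquad F_i=\bar f(b_i)-\bar B(b_i)w_i .
\]
Gronwall's inequality gives $|d(t)|=\cO(|d_i|+h)$ on $[t_i,t_{i+1}]$. Inserting this into \eqref{deq}, we obtain on the same interval
\begin{equation}\label{lin}
d(t)=hX_i+(t-t_i)F_i+\cO\big(h^2(1+|X_i|)\big).
\end{equation}
In particular,
\begin{equation}\label{step}
X_{i+1}=X_i+F_i+\cO\big(h(1+|X_i|)\big).
\end{equation}

Suppose that the safeguard is not used at step $i$, and put $X_{-1}=\eta_{-1}=0$. Then \eqref{ctrl} gives
\[
F_i=\bar f(b_i)-\bar B(b_i)w_{i-1}-(I+E_i)\big[2X_i-X_{i-1}+(2\eta_i-\eta_{i-1})/h\big].
\]
For $i=0$, the first two terms equal $\bar f(x_0)$, and $X_0=0$. For $i\ge1$, they equal $F_{i-1}+\cO(h)$, which by \eqref{step} is $X_i-X_{i-1}+\cO(h(1+|X_{i-1}|))$. When we substitute into \eqref{step}, the leading terms in $X_i$ and $X_{i-1}$ cancel. Using \eqref{precond}, we are left with
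\[
|X_{i+1}|\le\Lambda\mathbf 1_{\{i=0\}}+\frac{4|\eta_i|+2|\eta_{i-1}|}{h}+Ch^{1/4}\big(|X_i|+|X_{i-1}|\big)+Ch .
\]

Now suppose that the safeguard is not used at any step $i<m$, and let $S_m=(\sum_{i\le m}|X_i|^2)^{1/2}$. Taking $\ell^2$ norms and using \eqref{good}, we get
\[
S_m\le\Lambda+6A+Ch^{1/4}S_m+Ch^{1/2}.
\]
Hence, $S_m\le S$. If $m\ge1$, Eq.~\eqref{step} gives $|F_{m-1}|\le2S+1$, and so $|w_{m-1}|\le\Lambda(\Lambda+2S+1)$. This bound holds trivially for $m=0$. If $m<M$, the increment in \eqref{ctrl} at step $m$ is at most $6\Lambda(S+A)$, so the safeguard is not used at step $m$ either. By induction, it is never used. Together with \eqref{lin} and \eqref{step}, this yields
\begin{equation}\label{stab}
\sum_{i\le M}|X_i|^2+\sum_{i<M}|F_i|^2=\cO(1),\qquad \sup_t|d(t)|=\cO(h).
\end{equation}

\subsection{Accuracy of the output}\label{ss-acc}

Let $y=b+(1-\rho)d$. By \eqref{out} and \eqref{good}, $\hat x=y(1)+\cO(h^2)$. Adding \eqref{twins} for $\ell=1$ to $(1-\rho)$ times \eqref{deq}, we see that the terms $\bar B(b)w$ cancel:
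\begin{equation}\label{yeq}
y(t)=x_0+\int_0^t\big[\bar f(b)+(1-\rho)Q\big]\,dt'+\cO(h^2).
\end{equation}
The integrand differs from $\bar f(y)$ by $\cO(|d|)$. We must show that this difference contributes only $\cO(h^2)$ to the integral.

Put $w^*=\bar B^{-1}\bar f$, so that $w_i=w^*(b_i)+\cO(|F_i|)$. On $[t_i,t_{i+1}]$, we expand $Q$ and $\bar f(b)-\bar f(y)$ about $b_i$. By (A4), \eqref{lin}, and \eqref{stab},
\begin{equation}\label{expand}
\bar f(b)+(1-\rho)Q=\bar f(y)+\Gamma(b_i)d+\cO\big(h^2+h|X_i|^2+h|F_i|^2\big).
\end{equation}
Here, the linear map
\[
\Gamma(x)d=(1-\rho)(1-2\rho)\big\{[D\bar B(x)d]\,w^*(x)-D\bar f(x)d\big\}
\]
is bounded and Lipschitz in $x$. By \eqref{stab}, the remainder in \eqref{expand} has integral $\cO(h^2)$ over $[0,1]$.

To treat the term $\Gamma(b_i)d$, we show that $W_m=\int_0^{t_m}d\,dt$ is $\cO(h^2)$, uniformly in $m$. By \eqref{lin} and \eqref{step}, the integral of $d$ over $[t_i,t_{i+1}]$ is $h(d_i+d_{i+1})/2+\cO(h^3)$. Therefore, by \eqref{stab} and \eqref{good},
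\[
W_m=h\sum_{i<m}d_i+\cO(h^2)=h\sum_{i<m}\hat d_i+\cO(h^2).
\]
Next, we sum the feedback law \eqref{ctrl} and use summation by parts:
\[
\sum_{i<m}\hat d_i+\hat d_{m-1}=h\sum_{i<m}\hat B_i(w_i-w_{i-1})
=h\Big[\hat B_{m-1}w_{m-1}-\sum_{i=1}^{m-1}(\hat B_i-\hat B_{i-1})w_{i-1}\Big].
\]
By \eqref{good} and the Cauchy--Schwarz inequality,
\[
\sum_{i\ge1}|\hat B_i-\hat B_{i-1}|\le2\sum_{\text{calibrations}}\beta_i+\Lambda\sum_i|b_{i+1}-b_i|=\cO(1).
\]
Since $|w_i|\le R$ and $\hat d_{m-1}=\cO(h)$, we conclude that $\sum_{i<m}\hat d_i=\cO(h)$, and hence that $W_m=\cO(h^2)$.

The sequence $\Gamma(b_i)$ is bounded and has total variation $\cO(1)$. A second summation by parts thus gives $\sum_{i<m}\Gamma(b_i)(W_{i+1}-W_i)=\cO(h^2)$. An incomplete last interval contributes $\cO(h^2)$, by \eqref{stab}. Equation~\eqref{yeq} now reads
\[
y(t)=x_0+\int_0^t\bar f(y)\,dt'+\cO(h^2),\qquad 0\le t\le1,
\]
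and Gronwall's inequality gives $y(1)=\bar x(1)+\cO(h^2)$. This proves Theorem~\ref{t-twin}.

\section{Projection onto prescribed observables}

In this section, we solve the projection problem by a damped Newton iteration built from the same three operations. Let $\delta$ be the desired accuracy. Put
\[
\tau=\delta^{1/3},\qquad s=\lceil1/\delta\rceil,\qquad i_0=\lceil2\Lambda/\tau\rceil,
\]
and let $[\,\cdot\,]_\tau$ be the nearest-point projection onto the ball of radius $\tau$ about the origin. Let $m_i=\lceil\tau^{-4}\rceil$ for $i<i_0$, and $m_i=\lceil\delta^{-2}\rceil$ for $i=i_0,i_0+1$. Start from $z_0=(u^*,v)$, with any $v$. For $i=0,\dots,i_0+1$, put
\begin{equation}\label{newton}
\begin{gathered}
\hat x_i=\cR(z_i;m_i),\qquad \hat B_i=\cB(z_i;\tau,\lceil\tau^{-4}\rceil),\\
q_i=-\hat B_i^{-1}[\hat x_i-u^*]_\tau,\qquad z_{i+1}=\cP(z_i;q_i,s).
\end{gathered}
\end{equation}
If $\hat B_i$ is singular or $|\hat B_i^{-1}|>2\Lambda$, put $q_i=0$ instead.

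\begin{theorem}\label{t-proj}
For each $\gamma\in(0,1)$, there are $\delta_\gamma,C_\gamma>0$, depending only on $\gamma,n,\Lambda$, with the following property. If $\sqrt\nu\le\delta\le\delta_\gamma$, then the iteration \eqref{newton} makes $\cO(\delta^{-2})$ calls. With probability at least $1-\gamma$, the slow coordinate of $z_{i_0+2}$ is within $C_\gamma\delta$ of $u^*$.
\end{theorem}

\begin{proof}
The first $i_0$ steps cost $\cO(\tau^{-5})$ calls, and the last two cost $\cO(\delta^{-2})$. Let $x_i$ be the slow coordinate of $z_i$, and put
\[
g_i=x_i-u^*,\qquad \beta_i=|\hat B_i-\bar B(x_i)|,\qquad r_i=x_{i+1}-x_i-\bar B(x_i)q_i .
\]
Then $|g_0|\le\Lambda$. We have $\nu s\le2\delta$ and $|q_i|\le2\Lambda\tau\le1$. By Lemma~\ref{l-ops}, the three ratios
\[
\frac{\beta_i}{\tau},\qquad \frac{|r_i|}{\tau|q_i|+\delta},\qquad \frac{|\hat x_i-x_i|}{m_i^{-1/2}+\delta}
\]
have bounded second moments. By Chebyshev's inequality, there is an $A=A(\gamma,n,\Lambda)$ such that, with probability at least $1-\gamma$, all three are at most $A\tau^{-1/2}$ for every $i<i_0$, and at most $A$ for $i=i_0,i_0+1$.

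On this event, $|\hat B_i^{-1}|\le2\Lambda$ for small $\delta$. The map $[\,\cdot\,]_\tau$ is $1$-Lipschitz, and so
\[
|g_{i+1}|\le(|g_i|-\tau)_++|\hat x_i-x_i|+2\Lambda\beta_i\big|[\hat x_i-u^*]_\tau\big|+|r_i| .
\]
For $i<i_0$, the last three terms add up to $\cO(\tau^{3/2})\le\tau/2$. Thus $|g_i|$ decreases by at least $\tau/2$ per step until it is at most $\tau$, and it then stays at most $\tau$. Hence, $|g_{i_0}|\le\tau$. In the last two steps, the same inequality gives $|g_{i+1}|\le C(\tau|g_i|+\delta)$ whenever $|g_i|\le\tau$. Therefore, $|g_{i_0+1}|\le C\tau^2\le\tau$ and $|g_{i_0+2}|\le C\delta$.
\end{proof}

Under the hypotheses of Theorem~\ref{t-twin}, Eq.~\eqref{hyp} gives $\nu\le h^4$ and $h^{-4}\le K$. We may then apply Theorem~\ref{t-proj} with $u^*=\hat x$ and $\delta=h^2$. At a total cost of $\cO(K)$ calls, this yields an actual microstate whose slow coordinate is within $\cO(h^2)$ of $\bar x(1)$. The simulation can be continued from it.

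\section{Optimality of the algorithms}\label{s-opt}

In this section, we prove the lower bounds and complete the proof of \eqref{law}.

\begin{theorem}\label{t-opt}
There is a constant $C=C(n,\Lambda)$ such that, for all $1\le K\le N$,
\[
\tfrac1{80}\min\{1,\Delta(K)\}\le\cE(K)\le C\min\{1,\Delta(K)\}.
\]
Moreover, if $\sigma>0$, then no algorithm with at most $K$ calls solves the projection problem to accuracy $\sigma K^{-1/2}/80$, with probability at least $3/4$, for every code in $\cC(N,\sigma,\nu)$.
\end{theorem}

The codes used in the lower bounds act only on the first coordinate, so we write the proofs for $n=1$. Let $g(a)=\cos^2(\pi a/2)$ for $|a|\le1$, and $g(a)=0$ otherwise. This is a probability density. We use the following form of the two-point method, which is proved in Appendix~\ref{a-hell}.

\begin{lemma}\label{l-hell}
Consider two probability laws for a finite sequence of observations. Suppose that, given any history, the next observation either has the same conditional law under both, or has the forms $c+\lambda a$ and $c+\lambda(a+t)$, with $a\sim g$. The numbers $c$, $\lambda>0$, and $t$ may depend on the history. If the squares of the shifts $t$ add up to at most $1/100$ along every history, then the two laws differ by less than $1/6$ in total variation.
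\end{lemma}

\subsection{The upper bound}

The output $\hat x=u_0$ has error at most $2\Lambda$. We may thus assume that $\Delta(K)$ is small, and hence that $K$ is large. Put
\[
K_1=\lfloor K/(3n+13)\rfloor,\qquad M=\lfloor(3\Delta(K_1))^{-1/2}\rfloor,\qquad k=\lfloor K_1/M\rfloor .
\]
Since $\Delta(K_1)\ge K_1^{-1/2}$, we have $M\le K_1^{1/4}$ and $K_1/2\le Mk\le N/2$. Therefore, $\Delta(Mk)\le3\Delta(K_1)\le M^{-2}\le C\Delta(K)$. Theorem~\ref{t-twin} with $\gamma=1/4$ gives the claim.

\subsection{The lower bound for integration}\label{ss-low}

Assume first that $\sigma>0$. Let $V=\{1,\dots,L\}$, where $L$ is large, and call its elements labels. Put $a_1=0$, draw $a_2,\dots,a_L$ independently from $g$, and let $\bar a$ be the mean of $a_1,\dots,a_L$. For $|\theta|\le1$, consider the code with
\begin{equation}\label{hard}
\xi(x,v)=\sigma(a_v-\bar a),\qquad x'=x+\eps\theta,\qquad v'\text{ uniform on }V .
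\end{equation}
It belongs to $\cC(N,\sigma,\nu)$ for every choice of the $a_v$. Indeed, $B=I$, and \eqref{poisson} holds for $\xi$ with $\chi=\xi$. A call at $(u,v)$ returns
\[
\big(u+\eps\theta+\sigma(a_{v'}-a_v),\;v'\big).
\]
For $z_0=(0,1)$, we have $\bar x(1)=\theta+\sigma\bar a$, and $\E\bar a^2\le1/L$. We compare the two cases $\theta=\pm\theta_0$, where
\[
\theta_0=\min\{1,\;\sigma NK^{-3/2}/20\}.
\]
An algorithm with error at most $\theta_0/2$ would find the sign of $\theta$ with probability at least $3/4-o(1)$ as $L\to\infty$. The laws of its observations in the two cases would then differ by at least $1/2-o(1)$ in total variation.

Call a label \emph{known} once it has appeared in $z_0$, in an input, or in an output. At most $2K+1$ labels become known. Up to an event of probability $K(2K+1)/L$, we may therefore pass to an idealized experiment, in which each output label is uniform among the labels not yet known.

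In this experiment, call a label a \emph{root}, of depth zero, if it first appears in $z_0$ or in an input. The output label of a call has depth one more than the input label. Whenever a label $v$ becomes known, we reveal to the algorithm the number
\[
Y_v=\sigma a_v+\eps\theta\,\mathrm{depth}(v).
\]
This only helps it, because a call at $(u,v)$ returns $(u+Y_{v'}-Y_v,v')$.

Given the history, the labels and the values $Y_v$ of roots have the same laws in both cases. The output label $v'$ of the $j$th call has a depth that is determined by the history and is at most $j$, and $a_{v'}$ is a fresh sample from $g$. The shifts in Lemma~\ref{l-hell} therefore satisfy
\[
\sum t^2\le\sum_{j=1}^K(2\theta_0\eps j/\sigma)^2\le4\theta_0^2\eps^2K^3/\sigma^2\le1/100 .
\]
The total variation distance is less than $1/6+o(1)$, which is a contradiction for large $L$. Hence, $\cE(K)\ge\theta_0/2$.

Next, take $\xi=0$ and $x'=x+\eps\theta+\nu a$, with a fresh $a\sim g$ at each call and $x_0=0$. Compare $\theta=\pm\theta_1$, where $\theta_1=\min\{1,\nu NK^{-1/2}/20\}$. Each call produces the shift $2\theta_1\eps/\nu$, and Lemma~\ref{l-hell} gives $\cE(K)\ge\theta_1/2$ in the same way. Since $\max\{\theta_0,\theta_1\}\ge\min\{1,\Delta(K)\}/40$, the lower bound follows.

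\paragraph{Remark.}
The bound $\theta_0/2$ survives if the user may also choose the random seeds, as in methods based on common random numbers. Implement \eqref{hard} by $v'=\varpi_v(\omega)$, where $\omega\in V$ is the seed and the $\varpi_v$ are independent, uniformly random permutations of $V$, fixed once and for all. A repeated pair $(v,\omega)$ gives no new information. A new pair returns a known label with probability at most $(2K+1)/(L-K)$, and otherwise a uniform new label. The proof is then unchanged.

\subsection{The lower bound for projection}

We use \eqref{hard} with $\theta=0$ and $u^*=0$, but now draw $a_1$ from $g$ as well. List the values $a_v$ in the order in which their labels become known, including the label of the final answer $(u,v)$. After padding with further samples, this is a vector $\mathbf a$ of $2K+2$ independent samples from $g$.

The algorithm sees only differences of the entries of $\mathbf a$. Its answer is thus unchanged if $t=K^{-1/2}/20$ is added to all of them. Consequently, the event $|u-\sigma a_v|<\sigma t/2$ is disjoint from its translate by $t(1,\dots,1)$. Since $(2K+2)t^2\le1/100$, Lemma~\ref{l-hell} shows that this event has probability at most $7/12$.

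The slow coordinate of the answer is $u-\sigma a_v+\sigma\bar a$. It lies within $\sigma t/4$ of zero with probability at most $7/12+o(1)$, which is less than $3/4$ for large $L$. This completes the proof of Theorem~\ref{t-opt}.

\section{The effects of restarting}

The usual equation-free cycle lifts, runs the code freely, restricts, and discards the microstate. We call an algorithm a \emph{restart scheme} if each of its calls is made either at an unaltered earlier output or at a \emph{lift}, that is, at a microstate whose $v$-component has not been returned by the code. The data may be processed in any way. For $\sigma=1$ and $\nu=\eps$, Theorem~\ref{t-opt} gives the optimal error $\cO(NK^{-3/2})$. Restart schemes cannot attain it.

\begin{theorem}\label{t-restart}
There is an absolute constant $c>0$ such that, for $N^{2/3}\le K\le N^{9/10}$, no restart scheme with at most $K$ calls has error at most
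\[
c\,\big(NK^{-3/2}\big)^{6/7}
\]
with probability at least $3/4$ for every code in $\cC(N,1,\eps)$.
\end{theorem}

\begin{proof}
Put $\kappa=(K^3/N^2)^{1/7}$ and $m=\lceil C_0\kappa\rceil$, where $C_0\ge1$ is a large absolute constant. The hypothesis gives $\kappa\ge1$ and $K/N\le1/\kappa$, so that $Km/N\le2C_0$. Fix a smooth function $\psi\ge0$, not identically zero and supported in $[0,1]$, with $|\psi|,|\psi'|,|\psi''|\le1$.

We keep $\xi$, the law of $v'$, and $z_0$ from Section~\ref{ss-low}, with $\sigma=1$, and write $\tilde x=u-a_v=x-\bar a$. The reference code has $f=1$. For $0\le j<m$, the $j$th alternative has
\[
f=1+m^{-2}\psi(m\tilde x-j).
\]
In all cases, $x'=x+\eps f$, and the code lies in $\cC(N,1,\eps)$. The averaged solution crosses the whole support of the perturbation by time one. Each alternative therefore increases $\bar x(1)$ by $\int(1-1/f)\,d\tilde x\ge\frac12m^{-3}\int\psi$. Since $\kappa^{-3}=(NK^{-3/2})^{6/7}$, it suffices to find an alternative for which the observations differ from those of the reference code by less than $1/4$ in total variation.

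We pass to the idealized experiment and reveal $a_v$ for every root. Each call then descends, through unaltered outputs, from a lift with a known value of $\tilde x$. Say that the call is \emph{near $j$} if this value is within $2K/N$ of $[j/m,(j+1)/m]$. Calls that are not near $j$ cannot reach the $j$th perturbation.

Each call is near at most $4Km/N+2\le10C_0$ indices. For the reference code, there is thus a $j$ for which the expected number of calls near $j$ is at most $10C_0K/m$. This number exceeds $K^*=200C_0K/m$ with probability at most $1/20$. We stop the experiment just before it would exceed $K^*$.

In the stopped experiment, the output of a call near $j$ has depth at most $K^*$. Its observable is $\tilde x'+a_{v'}$, where $a_{v'}$ is a fresh sample. For either code, $\tilde x'$ is determined by the history, and the two values differ by at most $\eps m^{-2}K^*$. Hence,
\[
\sum t^2\le(K^*)^3\eps^2m^{-4}=(200C_0)^3\kappa^7m^{-7}\le200^3C_0^{-4}\le1/100
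\]
for large $C_0$. By Lemma~\ref{l-hell}, the laws of the unstopped experiments differ by at most $1/6+1/20+o(1)$, which is less than $1/4$ for large $L$.
\end{proof}

\section{Conclusions and Discussion}

We have determined, up to constant factors, the cost of equation-free integration for stochastic legacy codes with hidden slow variables. For generic observables and $\nu=\eps$, a speed-up of order $N^{1/3}$ is available at any fixed small accuracy, and no method can guarantee more. The obstruction is simple. A chain of $K$ calls moves the slow variables by $K/N$, while $K$ samples locate them only to within $K^{-1/2}$. Twin runs reach this limit for nonlinear systems because the signal accumulates along a single pair of trajectories. Restart schemes divide it among separate runs, and lose accuracy as a result.

Formula \eqref{law} also gives the value of good observables. For $\nu=\eps$, reducing $\sigma$ lowers the cost in proportion to $\sigma^{2/3}$, until $\sigma$ is of order $1/(N\delta^2)$. Beyond that point, exact knowledge of the slow variables brings no further gain.

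The lower bounds are worst-case statements. The codes \eqref{hard} mix in a single step, and a state space with $L=\cO(K^2)$ elements suffices for them, but particular subclasses can be much cheaper. Deterministic codes with an attracting slow manifold, for which the observables stop fluctuating, are the main example. Deterministic chaotic fast dynamics do not satisfy (A3) in general, and the optimal cost for them remains open. We have also not tracked the dependence of the constants on the number of observables or on the mixing time.

\appendix

\section{Proofs of Lemmata \ref{l-run} and \ref{l-ops}}\label{a-run}

\paragraph{Proof of Lemma~\ref{l-run}.}
Let $(x_j,v_j)$ be the coordinates after $j$ steps of the run. A push by $p$ leaves $v$ fixed and moves $x$ along the vector field $B(x,v)p$ for unit time. By (A1)--(A3), we have $|x_{j+1}-x_j|\le C(\nu+|p|)$ and
\begin{equation}\label{incr}
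x_{j+1}-x_j=\eps f(x_j,v_j)+\zeta_j+B(x_{j+1},v_{j+1})p+\cO(\sigma|p|^2),
\end{equation}
where the $\zeta_j$ are martingale differences bounded by $2\Lambda\nu$.

If $\varphi$ averages with constant $c$, then \eqref{poisson} gives
\begin{align*}
\varphi(x_j,v_j)-\bar\varphi(x_j)
={}&\Big[\chi(x_j,v_{j+1})-\int\chi(x_j,v')P_{x_j}(v_j,dv')\Big]\\
&+\big[\chi(x_j,v_j)-\chi(x_{j+1},v_{j+1})\big]
+\big[\chi(x_{j+1},v_{j+1})-\chi(x_j,v_{j+1})\big].
\end{align*}
The first bracket is a martingale difference bounded by $2c$. The second telescopes, and the third is $\cO(c(\nu+|p|))$. Thus, for $l\le m$,
\begin{equation}\label{sum}
\sum_{j<l}\big[\varphi(x_j,v_j)-\bar\varphi(x_j)\big]=\cM^\varphi_l+\cO\big(c(1+m\nu+|q|)\big),
\end{equation}
where $\cM^\varphi$ is a martingale with increments bounded by $2c$.

We now sum \eqref{incr}. Replacing $B(x_{j+1},v_{j+1})$ by $B(x_j,v_j)$ changes the sum by $\cO(\sigma|p|)$, and the quadratic terms contribute $\cO(\sigma|p||q|)$. Applying \eqref{sum} to $f$ and to $B-I$, we obtain the claim with $\sum_j[\bar B(x_j)p+\eps\bar f(x_j)]$ in place of the integral. The summand has Lipschitz constant at most $\Lambda(\eps+\sigma|p|)$. Passing to the integral along the interpolated path therefore costs $\cO((\eps+\sigma|p|)(m\nu+|q|))$, which is within the stated bound. \qed

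\paragraph{Proof of Lemma~\ref{l-ops}.}
For (i), the run stays within $C(|q|+\nu s)$ of $x$. The integral in Lemma~\ref{l-run} thus equals $\bar B(x)q+\cO(|q|^2+\nu s)$. The martingale has root mean square $\cO(\nu s^{1/2}+|q|s^{-1/2})$, and the remainder is $\cO(\eps+|q|/s)$.

For (ii), along a free run we have $u_j=x+\xi(x_j,v_j)+\cO(\nu s)$. Since $\bar\xi=0$, Eq.~\eqref{sum} gives
\[
\frac1s\sum_{j<s}u_j=x+\frac1s\cM^\xi_s+\cO(\sigma/s+\nu s).
\]
The middle term has mean zero and mean square $\cO(\sigma^2/s)$. Averaging over $\lceil m/s\rceil$ independent runs proves the claim.

Part (iii) follows by applying (i) with $q=\tau\mathbf e_j$, applying (ii) to both restrictions, and dividing by $\tau$. \qed

\section{Proof of Lemma \ref{l-hell}}\label{a-hell}

The affinity of two probability densities $p_1,p_2$ is $\int\sqrt{p_1p_2}$. The function $\sqrt g$ is absolutely continuous on $\R$, and its derivative has squared $L^2$ norm $\pi^2/4$. Hence,
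\[
\int\sqrt{g(a)g(a-t)}\,da=1-\tfrac12\int\big(\sqrt{g(a)}-\sqrt{g(a-t)}\big)^2da\ge1-\pi^2t^2/8 .
\]
We claim that, if $\frac{\pi^2}{8}\sum t^2\le\alpha\le1$ along every history, then the joint laws have affinity at least $1-\alpha$. This follows by induction on the number of observations. If the first observation uses the amount $\alpha_1=\pi^2t^2/8$, then the conditional laws of the remaining ones have affinity at least $1-(\alpha-\alpha_1)$. The joint affinity is thus at least $(1-\alpha_1)(1-\alpha+\alpha_1)\ge1-\alpha$.

By the Cauchy--Schwarz inequality, the total variation distance is at most $\sqrt{2\alpha}$. With $\alpha=\pi^2/800$, this equals $\pi/20<1/6$. \qed

\end{document}
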